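\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\begin{center}
{\bf\large HAMILTONICITY OF VERTEX-TRANSITIVE DIGRAPHS\\ OF CERTAIN ORDERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A digraph is {\em cyclically $m$-partite} if its vertices can be labelled by $\ZZ_m$ so that the label increases by $1$ along every arc. We prove that a connected, cyclically $m$-partite, vertex-transitive digraph of order $mp^k$, with $p$ a prime and $m\le p$, has a directed Hamilton cycle. Hence every connected bipartite vertex-transitive graph of order $2p^k$ is hamiltonian, and so is every connected vertex-transitive digraph of prime power order. We also reduce the Hamilton cycle problem for digraphs with a transitive nilpotent group to the case of Cayley digraphs. Finally, we show that a connected digraph with such a group is hamiltonian if it is cyclically $p$-partite for each prime $p$ dividing its order.
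\end{abstract}

\begin{quotation}
\noindent
{\em Math. Subj. Class.:} 05C25, 05C45, 20B25.
\end{quotation}

\section{Introductory remarks}

All groups and digraphs in this paper are finite. A {\em digraph} on a set $V$ is given by a subset of $V\times V$, its set of arcs. A {\em graph} is regarded as a symmetric digraph without loops. A digraph is {\em connected} if its underlying graph is. It is {\em hamiltonian} if its vertices can be ordered cyclically so that each vertex sends an arc to the next. Thus a loop and a pair of opposite arcs count as cycles, while for graphs with at least three vertices the term has its usual meaning. The {\em Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and arcs $(g,gs)$, where $g\in G$ and $s\in S$.

A {\em cyclic $m$-partition} of a digraph is a map $c\colon V\to\ZZ_m$ such that $c(y)=c(x)+1$ for every arc $(x,y)$. A digraph admitting one is {\em cyclically $m$-partite}. Every digraph is cyclically $1$-partite, and a graph is cyclically $2$-partite precisely when it is bipartite.

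Lov\'asz \cite{L70} asked whether every connected vertex-transitive graph has a Hamilton path. Apart from $K_2$, only four nontrivial such graphs are known to have no Hamilton cycle. In general, a cycle of linear length is guaranteed by a recent theorem of Ma and Zhao \cite{MZ26}. We are concerned with three special cases of the problem, each of which grows out of the theorem of Witte \cite{W86} that connected Cayley digraphs of $p$-groups are hamiltonian.

\begin{question}\label{q:pk}
Is every connected vertex-transitive digraph of order $p^k$ hamiltonian?
\end{question}

This was proved for $k\le 3$, $k=4$ and $k=5$ in \cite{M85}, \cite{C98} and \cite{Z15}, respectively. Very recently Maghsoudi, Maru\v si\v c and Miraftab \cite{MMM26} proved that all connected vertex-transitive {\em graphs} of prime power order are hamiltonian.

\begin{question}\label{q:2pk}
Is every connected bipartite vertex-transitive graph of order $2p^k$ hamiltonian?
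\end{question}

The answer is positive for $k=1$ and $k=2$, where non-bipartite graphs other than the Petersen graph are also covered \cite{A79,M87}. For Cayley graphs it follows from the last corollary of \cite{M12}. The related class of semisymmetric graphs of order $2p^3$ is treated in \cite{C26}.

\begin{question}\label{q:nil}
Which connected graphs and digraphs with a transitive nilpotent group of automorphisms are hamiltonian?
\end{question}

Morris \cite{M12} found Hamilton paths in the connected Cayley digraphs of a nilpotent group when there are two generators, or at most one nonabelian Sylow subgroup. Ghaderpour and Morris \cite{GM14} found Hamilton cycles in the Cayley graphs when the commutator subgroup is cyclic. Nilpotent groups also arise as one of the two cases in the work of Li and Methuku \cite{LM26} on Lov\'asz's question.

Our first theorem answers Questions~\ref{q:pk} and~\ref{q:2pk} at the same time.

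\begin{theorem}\label{the:main1}
Let $p$ be a prime, $k\ge1$ and $1\le m\le p$. Then every connected, cyclically $m$-partite, vertex-transitive digraph of order $mp^k$ is hamiltonian.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\itemsep=0pt
\item Every connected bipartite vertex-transitive graph of order $2p^k$, where $p$ is a prime and $k\ge1$, is hamiltonian.
\item Let $n\ge2$. All connected vertex-transitive digraphs of order $n$ are hamiltonian if and only if $n$ is a prime power.
\end{enumerate}
\end{corollary}

Our second theorem reduces Question~\ref{q:nil} to Cayley digraphs. It then produces Hamilton cycles with no restriction on the valency, the nilpotency class or the number of nonabelian Sylow subgroups.

\begin{theorem}\label{the:main2}
Let $X$ be a connected digraph of order $n\ge2$, let $G\le\Aut(X)$ be transitive and nilpotent, and let $K$ be the subgroup generated by the vertex stabilizers in $G$. Then $X$ is hamiltonian in each of the following cases:
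\begin{enumerate}[(i)]
\itemsep=0pt
\item the quotient $X/K$, which is a Cayley digraph of $G/K$, is hamiltonian;
\item $X$ is cyclically $p$-partite for every prime $p$ dividing $n$.
\end{enumerate}
\end{theorem}

We do not settle Lov\'asz's question for non-bipartite graphs of order $2p^k$, nor for arbitrary Cayley graphs of nilpotent groups.

The strategy is borrowed from Hujdurovi\'c, Kutnar, Maru\v si\v c and Miklavi\v c \cite{HKMM21}, who showed that transitive groups of prime power degree have intersection density $1$. They replace the group by a Sylow subgroup, and then use induction through a central subgroup, which is automatically semiregular. Here the Sylow subgroup has $m$ orbits, and its central subgroups need not be semiregular. We therefore construct a semiregular section inside each step of the induction (Proposition~\ref{pro:lift}). Normal quotients and digraphs with cyclic layers are also the tools of \cite{MMM26}, and the case $m=1$ of Theorem~\ref{the:main1} should be seen as a directed form of their theorem. The handling of semiregular groups rests on ideas from \cite{W86,M12}.

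\section{Preliminaries}

Groups act on the left, and $G_v$ is the stabilizer of $v$. For $H\le B$ we write $H^B$ for the normal closure of $H$ in $B$. For a nilpotent group $G$ and a set of primes $\pi$, the Hall $\pi$-subgroup of $G$ is denoted by $G[\pi]$, and its complement by $G[\pi']$. We often use the fact that a proper subgroup of a nilpotent group has a proper normal closure and is smaller than its normalizer.

\subsection{Quotients and cyclic partitions}

Let a group $L$ act by automorphisms on a digraph $Y$. The {\em quotient} $Y/L$ has the $L$-orbits as vertices, and an arc $(Lx,Ly)$ for each arc $(x,y)$ of $Y$. We call $Y$ {\em $L$-cyclic} if $Y/L$ is a directed cycle, possibly of length $1$ or $2$. The orbits are then called {\em layers}. The {\em preimage} of a Hamilton cycle $C$ of $Y/L$ is the spanning subdigraph of $Y$ formed by all arcs that project to arcs of $C$. It is $L$-invariant and $L$-cyclic. If $M\trianglelefteq L$, then $L/M$ acts on $Y/M$ with quotient $Y/L$, and this action is semiregular if that of $L$ is.

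\begin{lemma}\label{lem:conn}
Let a nilpotent group $L$ act on a digraph $Y$ with $Y/L$ connected. If $L$ is generated by subgroups each of which stabilizes some component of $Y$, then $Y$ is connected.
\end{lemma}

\begin{proof}
Since $Y/L$ is connected, $L$ permutes the components transitively. Let $D$ be the stabilizer of one of them. Each of the given subgroups lies in a conjugate of $D$, so $D^L=L$. By nilpotency $D=L$, and there is only one component.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $c$ be a cyclic $m$-partition of a connected digraph $X$. Then there is a homomorphism $\varphi\colon\Aut(X)\to\ZZ_m$ with $c(gx)=c(x)+\varphi(g)$ for all $g$ and $x$.
\end{lemma}

\begin{proof}
The function $x\mapsto c(gx)-c(x)$ takes the same value at both ends of each arc, so it is a constant $\varphi(g)$. Clearly $\varphi(gh)=\varphi(g)+\varphi(h)$.
\end{proof}

\subsection{Digraphs with cyclic layers}

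\begin{proposition}\label{pro:witte}
{\rm\cite{W86}}
Every connected Cayley digraph of a nontrivial $p$-group is hamiltonian.
\end{proposition}

We need the following version with several layers. Such digraphs are studied in \cite[Section~2]{MMM26}, and we claim no novelty for the lemma. A proof is included for completeness.

\begin{lemma}\label{lem:layers}
Let a $p$-group $R$ act semiregularly on a connected $R$-cyclic digraph $Y$. Then $Y$ is hamiltonian.
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $R=1$, then $Y$ is a directed cycle, so let $R\ne1$. For a vertex $x$, let $H_x$ be generated by the elements of $R$ that map some out-neighbour of $x$ to an out-neighbour of $x$. All out-neighbours of $x$ lie in one layer, so the following statements hold.
\begin{enumerate}[(a)]
\itemsep=0pt
\item If $H_x\le L\le R$, then $Lx$ has exactly one out-neighbour in $Y/L$.
\item In an $H_x$-invariant spanning subdigraph containing all arcs that leave $x$, the group $H_x$ stabilizes the component of $x$.
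\end{enumerate}
For a set $I$ of layers, let $H(I)$ be generated by the groups $H_x$ with $x$ in a layer of $I$. It is normal in $R$, since $H_{gx}=gH_xg^{-1}$. Let $J$ be generated by all the groups $H_x$.

Suppose first that $J\ne R$. By (a), every vertex of $Y/J$ has outvalency $1$. As $R/J$ is regular on each layer of $Y/J$, the arcs between consecutive layers form perfect matchings. The connected digraph $Y/J$ is therefore a directed cycle. Thus $Y$ is $J$-cyclic, and induction applies.

Suppose now that $J=R$, and choose $I$ minimal with $H(I)=R$. If $|I|\ge2$, delete one layer from $I$ to obtain $I'$, and put $M=H(I')$. By minimality $1\ne M\ne R$. By induction, applied to $R/M$, the digraph $Y/M$ has a Hamilton cycle. By (a), its preimage contains all arcs leaving the layers in $I'$. So the preimage is connected, by (b) and Lemma~\ref{lem:conn}. It is also $M$-cyclic, and hence hamiltonian by induction.

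It remains to consider $I=\{V_0\}$. Keep all arcs leaving $V_0$, and keep a single $R$-orbit of arcs leaving each other layer. The resulting digraph is connected, by (b) and Lemma~\ref{lem:conn}. The single orbits are perfect matchings, and they split the vertex set into disjoint directed paths, each running from the layer after $V_0$ to $V_0$. Contracting these paths gives a connected digraph on which $R$ acts regularly. By Proposition~\ref{pro:witte} it has a Hamilton cycle, which expands to a Hamilton cycle of $Y$.
\end{proof}

\subsection{Complements and generators}

\begin{lemma}\label{lem:compl}
Any family of at most $p$ subspaces of the same dimension in $\ZZ_p^d$ has a common complement.
\end{lemma}

\begin{proof}
We use induction on the codimension, the case of codimension $0$ being trivial. At most $p$ proper subspaces cover at most $p(p^{d-1}-1)+1<p^d$ vectors, so some vector $e$ lies in none of them. Adjoin $e$ to each subspace, take a common complement of the enlarged subspaces, and adjoin $e$ to that complement.
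\end{proof}

When all the sets below equal $\{1,t\}$, the next lemma is Kanold's bound for Jacobsthal's function \cite{K67}. The proof adapts a standard argument for that bound.

\begin{lemma}\label{lem:gen}
Let $Z$ be a cyclic group, $\pi$ the set of prime divisors of $|Z|$, and $z\in Z$. Let $D_1,\ldots,D_q$ be generating sets of $Z$, each containing $1$, where $q\ge 2^{|\pi|}-1$. Then $zd_1\cdots d_q$ generates $Z$ for some choice of $d_i\in D_i$.
\end{lemma}

\begin{proof}
For $p\in\pi$ let $\chi_p$ be a complex character of $Z$ of order $p$, and for $I\subseteq\pi$ put $\chi_I=\prod_{p\in I}\chi_p$. The function
$$
f=\prod_{p\in\pi}(1-\chi_p)=\sum_{I\subseteq\pi}(-1)^{|I|}\chi_I
$$
is nonzero exactly at the generators of $Z$. Assign to the nonempty sets $I$ distinct indices $i(I)\le q$. Since $\chi_I$ is nontrivial, there is $e_I\in D_{i(I)}$ with $\chi_I(e_I)\ne1$. Define an operator on functions by
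$$
(\Delta_I h)(x)=h(xe_I)-\chi_I(e_I)h(x).
$$
It multiplies each character $\chi$ by $\chi(e_I)-\chi_I(e_I)$. So it annihilates $\chi_I$ and multiplies the trivial character by a nonzero scalar. Applying all the $\Delta_I$ to $f$ therefore gives a nonzero constant function. Its value at $z$ is a linear combination of values $f(zd_1\cdots d_q)$ with $d_i\in D_i$, so one of these values is nonzero.
\end{proof}

\section{Vertex-transitive digraphs of order $mp^k$}

The following lifting result is used for both main theorems. It places no condition on the Hamilton cycle that is to be lifted.

\begin{proposition}\label{pro:lift}
Let $X$ be a digraph on $V$, let $G\le\Aut(X)$ be transitive, and let $F$ be a nilpotent normal subgroup of $G$ with $m$ orbits. Let $K\le F$ be a normal subgroup of $G$ such that $K=\la K_v\colon v\in V\ra$ and every prime divisor of $|K|$ is at least $m$. If $X/K$ is hamiltonian, then so is $X$.
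\end{proposition}

\begin{proof}
We use induction on $|K|$, and may assume that $K\ne1$. Choose $M\trianglelefteq G$ with $M<K$ such that $K/M$ is a minimal normal subgroup of $G/M$. Then $K/M$ is an elementary abelian $p$-group for some prime $p\ge m$. It meets the centre of the nilpotent group $F/M$ nontrivially, so by minimality $F$ centralizes $K/M$. Put
$$
Q=\la M_v\colon v\in V\ra .
$$
Then $Q\trianglelefteq G$ and $Q\le M<K$. Since $Q_v=M_v$ for all $v$, the group $Q$ is generated by its vertex stabilizers. By induction it suffices to prove that $X/Q$ is hamiltonian.

\medskip\noindent
{\sc Claim 1:} $K/Q$ is a $p$-group.
\medskip

\noindent
As $K$ is nilpotent and generated by the groups $K_v$, its Hall subgroup $K[p']$ is generated by the groups $K_v[p']$. Each of these lies in $M$ and fixes a vertex, so it lies in $Q$. This proves Claim~1.

\medskip\noindent
{\sc Claim 2:} There is a group $R$ with $Q\le R\le K$ such that $R$ has the same orbits on $V$ as $K$, and $R/Q$ acts semiregularly on $X/Q$.
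\medskip

\noindent
Consider the subspaces $E_v=K_vM/M$ of $K/M$. They are conjugate under the transitive group $G$, so they have the same dimension. Since $F$ centralizes $K/M$, the subspace $E_v$ depends only on the $F$-orbit of $v$. Thus there are at most $m\le p$ of them, and by Lemma~\ref{lem:compl} they have a common complement $R/M$.

For each $v$ we have $RK_v=K$, and so $Rv=Kv$. We also have $R\cap K_v\le M$, and so $R_v=M_v\le Q$. The stabilizer in $R$ of the orbit $Qv$ is therefore $QR_v=Q$. This proves Claim~2.

\medskip

Let $Y$ be the preimage in $X$ of a Hamilton cycle of $X/K$. The group $K_v$ stabilizes the component of $Y$ containing $v$, so $Y$ is connected by Lemma~\ref{lem:conn}. Hence $Y/Q$ is connected. By the two claims, $R/Q$ is a $p$-group acting semiregularly on $Y/Q$, and the quotient by this action is the directed cycle $Y/K$. By Lemma~\ref{lem:layers}, $Y/Q$ is hamiltonian. It is a spanning subdigraph of $X/Q$, which completes the proof.
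\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main1}]
Let $X$ be such a digraph, on the set $V$, with cyclic $m$-partition $c$. Put $A=\Aut(X)$, and let $A^+$ be the kernel of the homomorphism $\varphi$ of Lemma~\ref{lem:phi}. Since $A$ is transitive and $X$ has an arc, $\varphi$ is onto. So each of the $m$ fibres of $c$ has $p^k$ vertices, and these fibres are the orbits of $A^+$.

Let $P$ be a Sylow $p$-subgroup of $A^+$. A Sylow $p$-subgroup of a transitive group of degree $p^k$ is transitive \cite[Theorem~3.4]{W64}, so $P$ is transitive on each fibre. In particular, $X$ is $P$-cyclic. By the Frattini argument, $A=A^+G$, where $G=N_A(P)$. Thus $G$ permutes the fibres transitively. As it contains $P$, it is transitive on $V$.

Let $K=\la P_v\colon v\in V\ra$. Then $K\trianglelefteq G$ and $K_v=P_v$ for all $v$. The stabilizer of the orbit $Kv$ in $P$ is $KP_v=K$. So $P/K$ acts semiregularly on the connected digraph $X/K$, which is $(P/K)$-cyclic. By Lemma~\ref{lem:layers}, $X/K$ is hamiltonian. Now Proposition~\ref{pro:lift}, with $F=P$, shows that $X$ is hamiltonian.
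\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The case $m=2$ of Theorem~\ref{the:main1} is part (i), and the case $m=1$ is the sufficiency in part (ii). For the necessity we recall an argument of Rankin \cite{R48}. Let $n=uv$ with $u,v>1$ coprime, and suppose that the connected digraph $\Cay(\ZZ_n,\{u,v\})$ has a Hamilton cycle. If the cycle leaves $x$ by $u$, then it cannot leave $x+u-v$ by $v$, so it leaves that vertex by $u$ as well. Since $u-v$ generates $\ZZ_n$, the cycle uses only $u$ or only $v$. Neither element generates $\ZZ_n$, a contradiction.
\end{proof}

\begin{remark}
The inequality $m\le p$ is used only in Claim~2, where it cannot be omitted. Let $A_4$ act on the six $2$-subsets of $\{1,2,3,4\}$, and let $F=K$ be the Klein four-group, so that $m=3$ and $p=2$. Here $Q=1$ and every element of $K$ fixes a point, so no group $R$ as in Claim~2 exists. This is the same subgroup that gives the action intersection density $2$ in \cite{HKMM21}. We do not know whether Theorem~\ref{the:main1} itself holds for $m>p$.
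\end{remark}

\section{Digraphs with a transitive nilpotent group}

We begin with Cayley digraphs. In the next two lemmas, $G$ is a nilpotent group, $S$ is a generating set, $a$ is a fixed element of $S$, and $X=\Cay(G,S)$. A subgroup $L$ acts by left multiplication, so $X/L$ has vertices $Lg$ and arcs $(Lg,Lgs)$. For $a\in T\subseteq S$ put $H_T=\la sa^{-1}\colon s\in T\ra$. Since $gs=(gsa^{-1}g^{-1})ga$, we have
\begin{equation}\label{eq:par}
Lgs=Lga\quad\text{whenever } s\in T \text{ and } gH_Tg^{-1}\le L .
\end{equation}
For $L\le B\le G$, call the pair $(L,B)$ {\em admissible} if $X/L$ has a Hamilton cycle containing the arc $(Lg,Lga)$ for every $g\in B$.

The first lemma refines the descent to the arc-forcing subgroup in \cite{W86,M12}. The additional information is where the cycle uses the generator $a$.

\begin{lemma}\label{lem:descent}
Let $H=H_T\le B\le G$. If $(H^B,B)$ is admissible, then so is $(H,N_B(H))$.
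\end{lemma}

\begin{proof}
Put $L=H^B$ and use induction on $|L|$. If $L=H$, then $N_B(H)=B$ and there is nothing to prove. Otherwise choose a prime $p$ with $H[p]\ne L[p]$, and put
$$
B'=\bigl(L[p]\,N_{B[p]}(H[p])\bigr)\times B[p'],\qquad
L'=H^{B'}=H[p]^{L[p]}\times L[p'].
$$
Then $L'\trianglelefteq L$, and $L/L'$ is a nontrivial $p$-group. Also $N_B(H)\le B'\le B$, so $N_{B'}(H)=N_B(H)$. By induction it suffices to show that $(L',B')$ is admissible.

Take a Hamilton cycle of $X/L$ witnessing that $(L,B)$ is admissible. From its preimage delete the arcs $(g,gs)$ with $g\in B$ and $s\notin T$, and call the result $Y$. Then $Y$ is $L$-invariant and $L$-cyclic. By \eqref{eq:par} it contains all arcs $(g,gs)$ with $g\in B$ and $s\in T$. For $g\in B$, each generator $gsa^{-1}g^{-1}$ of $gHg^{-1}$ maps $ga$ to $gs$, and so stabilizes the component of $g$. These subgroups generate $L$, so $Y$ is connected by Lemma~\ref{lem:conn}.

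By Lemma~\ref{lem:layers}, applied to $L/L'$, the digraph $Y/L'$ has a Hamilton cycle. For $g\in B'$, this cycle goes from $L'g$ to $L'gs$ for some $s\in T$. By \eqref{eq:par} we have $L'gs=L'ga$, as required.
\end{proof}

Call a set $T$ with $a\in T\subseteq S$ {\em good} if there is an admissible pair $(H_T,U)$ such that $H_T\trianglelefteq U$ and every prime divisor of $|G|$ divides $|U:H_T|$.

\begin{lemma}\label{lem:remove}
If $T$ is good and $b\in T\setminus\{a\}$, then $T\setminus\{b\}$ is good.
\end{lemma}

\begin{proof}
Put $L=H_T$ and $H=H_{T\setminus\{b\}}$, and let $(L,U)$ witness that $T$ is good. Let $\pi$ be the set of primes dividing $|L:H|$, and let $J=H^L$. The group $L/J$ is generated by the image of $ba^{-1}$, and the prime divisors of its order are exactly those in $\pi$. Put
$$
B=L[\pi]\times U[\pi'].
$$
Then $L\le B\le U$. Since $H[\pi']=L[\pi']$ is normal in $U[\pi']$, we have $H^B=J$. Moreover, $|U:B|=|U[\pi]:L[\pi]|$ is divisible by every prime in $\pi$, so $|U:B|\ge2^{|\pi|}$.

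\medskip\noindent
{\sc Claim:} The pair $(J,B)$ is admissible.
\medskip

\noindent
Trace the given Hamilton cycle of $X/L$, starting at $L$, by a word $s_1,\ldots,s_r$ in $S$. Write $g_i=s_1\cdots s_{i-1}$. By admissibility the word can be chosen with $s_i=a$ whenever $g_i\in U$. The product $w=s_1\cdots s_r$ lies in $L$. The set $I=\{i\le r\colon g_i\in U\setminus B\}$ has
$$
|I|=|U:L|-|B:L|\ge|U:B|-1\ge2^{|\pi|}-1
$$
elements. Choose any $t_i\in T$ for $i\in I$, and let $t_i=s_i$ for $i\notin I$. Put $d_i=g_it_is_i^{-1}g_i^{-1}$. Then $d_i=1$ for $i\notin I$, and $d_i\in L$ for $i\in I$ because $U$ normalizes $L$. Induction on $i$ gives
$$
t_1\cdots t_i=d_1\cdots d_i\,s_1\cdots s_i .
$$
So the new word traces the same cycle of $X/L$, and its product is $w'=d_1\cdots d_rw$.

For $i\in I$, as $t_i$ runs over $T$, the element $d_i$ runs over a set that contains $1$ and generates $g_iLg_i^{-1}=L$. By Lemma~\ref{lem:gen}, we may choose the $t_i$ so that $w'$ generates $L/J$. Repeating the new word $|L:J|$ times then traces a Hamilton cycle of $X/J$. Indeed, its vertices are the cosets
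$$
J(w')^e\,t_1\cdots t_{i-1},\qquad 0\le e<|L:J|,\quad 1\le i\le r,
$$
and for fixed $i$ these are precisely the cosets of $J$ contained in $Lg_i$. If $g\in B$, then $Jg\subseteq Lg_i$ for some $g_i\in B$. The cycle therefore leaves $Jg$ by $t_i=s_i=a$. This proves the Claim.

\medskip

By Lemma~\ref{lem:descent}, the pair $(H,U')$ is admissible, where $U'=N_B(H)$. Let $p$ be a prime dividing $|G|$. If $p\in\pi$, then $U'[p]=N_{L[p]}(H[p])>H[p]$. If $p\notin\pi$, then $U'[p]=U[p]>L[p]=H[p]$. So $p$ divides $|U':H|$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main2}]
The group $K$ is normal in $G$ and generated by its vertex stabilizers, and $G/K$ acts regularly on $X/K$. Part (i) is Proposition~\ref{pro:lift} with $F=G$ and $m=1$.

Assume the hypothesis of (ii). In Lemma~\ref{lem:phi}, $\varphi$ vanishes on every automorphism with a fixed vertex, and hence on $K$. So every cyclic partition of $X$ induces one of $X/K$. The order of $X/K$ divides $n$. By (i), we may therefore assume that $X=\Cay(G,S)$, where $S$ generates $G$. Fix $a\in S$ and put $H=H_S$.

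Let $p$ be a prime dividing $|G|$. Lemma~\ref{lem:phi} gives a homomorphism $G\to\ZZ_p$ sending every element of $S$ to $1$. Its kernel contains $H$, so $H[p]\ne G[p]$. Consequently $p$ divides $|N_G(H):H|$.

The group $G/H^G$ is generated by the image of $a$, so $(H^G,G)$ is admissible. By Lemma~\ref{lem:descent}, so is $(H,N_G(H))$. Thus $S$ is good. Repeated use of Lemma~\ref{lem:remove} shows that $\{a\}$ is good. Since $H_{\{a\}}=1$, the digraph $X$ has a Hamilton cycle.
\end{proof}

\begin{corollary}\label{cor:nil}
\begin{enumerate}[(i)]
\itemsep=0pt
\item If all connected Cayley graphs of nontrivial nilpotent groups are hamiltonian, then so are all nontrivial connected graphs with a transitive nilpotent group of automorphisms.
\item A nontrivial connected graph is hamiltonian if it has a transitive nilpotent group of automorphisms with cyclic commutator subgroup.
\item Let $S$ generate a nontrivial nilpotent group $G$. If no nontrivial Sylow subgroup of $G$ can be generated by fewer than $|S|$ elements, then the digraph $\Cay(G,S)$ is hamiltonian.
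\end{enumerate}
\end{corollary}

\begin{proof}
If $X$ in Theorem~\ref{the:main2} is a graph, then $X/K$ with its loops removed is a connected Cayley graph of $G/K$. This group is nontrivial, since $K$ is the normal closure of a proper subgroup. Part (i) follows. For part (ii), apply to $G/K$ the theorem of \cite{GM14} that connected Cayley graphs of nontrivial nilpotent groups with cyclic commutator subgroup are hamiltonian.

In part (iii), let $p$ be a prime dividing $|G|$. The elements of $S$ map to a basis of the Frattini quotient of $G[p]$. So some homomorphism $G\to\ZZ_p$ sends all of them to $1$, and this homomorphism is a cyclic $p$-partition of $\Cay(G,S)$. Now apply Theorem~\ref{the:main2}(ii).
\end{proof}

\begin{remark}
For two generators, Corollary~\ref{cor:nil}(iii) improves the Hamilton path of \cite{M12} to a Hamilton cycle whenever $G$ has no nontrivial cyclic Sylow subgroup. The circulants in the proof of Corollary~\ref{cor:main} show that this hypothesis cannot simply be dropped.
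\end{remark}

\end{document}
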